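\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bM}{\mathbb M}
\newcommand{\bP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\rT}{\mathrm t}
\newcommand{\ri}{\mathrm i}
\newcommand{\re}{\mathrm e}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}

\title[Exposedness of merged positive maps]{Exposedness of merged positive
maps: a short proof by comparison of degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

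\begin{document}

\begin{abstract}
Marciniak and Rutkowski showed that two maps $X\mapsto A_1XA_1^*$ and
$X\mapsto A_2X^\rT A_2^*$ can be merged into an exposed positive map. We give
a short, self-contained proof of their theorem, for all nonzero $A_1,A_2$ and
all values of the parameters. A degree count in one polynomial identity
determines a competing map on seven of the nine blocks of its argument, and a
comparison of coefficients settles the other two. The argument also gives
more: up to a real factor, the merged map $\phi$ is the only Hermiticity
preserving map $\psi$ such that
$\ker\phi(\eta\eta^*)\subset\ker\psi(\eta\eta^*)$ for every vector $\eta$.
\end{abstract}

\maketitle

\section{Introduction}

Positive maps between matrix algebras form a convex cone whose extremal rays
are known only in the lowest dimensions. Among them, the exposed rays are of
particular interest. They are dense in the set of extremal rays by
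Straszewicz's theorem \cite{Stra}, and they suffice to detect every entangled
state \cite{HK1}. The basic examples are
\begin{equation}\label{ads}
X\mapsto AXA^*,\qquad\qquad X\mapsto AX^\rT A^*.
\end{equation}
Their exposedness for arbitrary $A$ is a theorem of Marciniak \cite{MM}, of
which Kye \cite{Kye} gave two further proofs. Nondecomposable examples can be
found in \cite{HK1,HK2,SCh,MO}.

Starting from the example on $\bM_3(\bC)$ due to Miller and Olkiewicz
\cite{MO}, Marciniak and Rutkowski \cite{MR} introduced an operation called
merging. Their main theorem \cite[Theorem 4.2]{MR} says that it turns two maps
\eqref{ads}, one of each kind, into an exposed map. They reduce the problem to
the case where both operators are identities, and split the zeros of the form
$\la y,\phi(\eta\eta^*)y\ra$ into seven families. They then verify eighteen
conditions on the blocks of a positive map $\psi$ having these zeros, largely
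by means of determinant inequalities. We know of no other proof of the general
statement. The recent work \cite{DHLV} on merged maps of $\bM_3(\bC)$ treats
positivity, decomposability and atomicity, but not exposedness.

Here we prove the theorem with no reduction to a special case, no
classification of zeros and no determinants. Positivity of $\psi$ serves only
to make $\psi$ Hermiticity preserving, to replace the scalar equation
$\la y,\psi(\eta\eta^*)y\ra=0$ by the vector equation $\psi(\eta\eta^*)y=0$,
and to fix a sign at the end. One family of these vector equations shows that
a certain restriction of $\psi$ is divisible by a polynomial which already has
the largest degree possible. The quotient is therefore constant, and this is
the constant $\lambda$ in the desired equality $\psi=\lambda\phi$.

Several ingredients are not new. Proving exposedness from the equations
$\psi(\eta\eta^*)y=0$ is an idea of Woronowicz (see \cite{Wor} and the account
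in \cite[Section 4]{Kye}), which also appears in \cite{ChS,HHMS}. Independence
of monomials in complex variables and their conjugates is used for this purpose
in \cite{HK2,Kye}. The sum of squares and the kernel vectors in Section 3 are
those of \cite[proof of Theorem 4.7]{MR}, written for general parameters, and
the main family of kernel vectors goes back to \cite{MO}. What we add is the
factorization \eqref{factor} and the degree count based on it. Woronowicz's
criterion itself does not yield the theorem, because its hypothesis fails
already for the Miller--Olkiewicz map.

Section 2 fixes the notation and recalls two standard facts. In Section 3 we
define the merged map and check that it is positive. Section 4 contains the
theorem and its proof, and Section 5 the comparison with Woronowicz's
criterion.

\section{Notation and preliminary results}

All Hilbert spaces are finite dimensional, and inner products are antilinear in
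the first variable. Conjugation $\xi\mapsto\ov\xi$ and transposition
$X\mapsto X^\rT$ refer to fixed orthonormal bases. We write $x\xi^*$ for the
operator $\zeta\mapsto\la\xi,\zeta\ra x$. A linear map $\psi:B(\cK)\to B(\cH)$
is \emph{Hermiticity preserving} if $\psi(X^*)=\psi(X)^*$ for all $X$. Every
element of the cone $\bP$ of positive maps has this property.

Maps are paired with elements of $B(\cK)\otimes B(\cH)$ by
$\la\psi,X\otimes Y\ra_{\mathrm d}=\Tr(\psi(X)Y^\rT)$. A map $\phi\in\bP$ is
\emph{exposed} if
\[
\{\psi\in\bP:\ \la\psi,Z_0\ra_{\mathrm d}=0\}=\bR_+\phi
\]
for some $Z_0$ which is separable, that is, a sum of tensor products of
positive operators. We shall work with the condition
\begin{equation}\label{ker}
\ker\phi(\eta\eta^*)\subset\ker\psi(\eta\eta^*)
\qquad\text{for all }\eta\in\cK .
\end{equation}
Both lemmas below are well known (for the first, cf.\ \cite{EK}).

\begin{lem}\label{l:exp}
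Let $\phi\in\bP$. If every $\psi\in\bP$ satisfying \eqref{ker} belongs to
$\bR_+\phi$, then $\phi$ is exposed.
\end{lem}

\begin{proof}
Let $\cZ=\{\eta\eta^*\otimes(yy^*)^\rT:\ \phi(\eta\eta^*)y=0\}$, and let $Z_0$
be the sum of finitely many elements of $\cZ$ which have the same linear span
as $\cZ$. Then $\la\phi,Z_0\ra_{\mathrm d}=0$. If $\psi\in\bP$ annihilates
$Z_0$, then it annihilates each summand, hence all of $\cZ$. Thus
$\phi(\eta\eta^*)y=0$ implies $\la y,\psi(\eta\eta^*)y\ra=0$. As
$\psi(\eta\eta^*)\geq0$, this gives \eqref{ker}.
\end{proof}

\begin{lem}\label{l:pol}
Let $p$ be a vector valued complex polynomial on $\bC^n\times\bC^n$. If
$p(z,\ov z)=0$ for all $z$, then $p(z',\ov z)=0$ for all $z,z'$.
\end{lem}

\begin{proof}
The polynomial $(x,y)\mapsto p(x+\ri y,x-\ri y)$ vanishes on
$\bR^n\times\bR^n$, hence on $\bC^n\times\bC^n$, where this substitution is
invertible.
\end{proof}

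\section{The merged map}

\subsection{Definition}
Let $\cK=\cK_1\oplus\cK_2\oplus\bC\eps$ and $\cH=\cH_1\oplus\cH_2\oplus\bC e$,
where $\eps$ and $e$ are real unit vectors. We write $X\in B(\cK)$ as a block
matrix $(X_{ij})_{i,j=1,2,3}$, and regard vectors in the summands and single
blocks as vectors in and operators on the whole space.

Fix nonzero operators $A_j:\cK_j\to\cH_j$ and numbers $\theta_j\in\bR$,
$j=1,2$, and a number $\nu>0$. Let $P_j$ be the orthogonal projection onto
$\ran A_j$. The map $\phi:B(\cK)\to B(\cH)$ of Marciniak and Rutkowski sends
$X$ to
\begin{equation}\label{block}
\begin{pmatrix}
\begin{gathered}A_1X_{11}A_1^*\\[-1mm]
{}+\nu\Tr(A_2X_{22}^\rT A_2^*)P_1\end{gathered}
&0&\re^{\ri\theta_1}A_1X_{13}\\[4mm]
0&\begin{gathered}A_2X_{22}^\rT A_2^*\\[-1mm]
{}+\nu^{-1}\Tr(A_1X_{11}A_1^*)P_2\end{gathered}
&\re^{\ri\theta_2}A_2X_{32}^\rT\\[4mm]
\re^{-\ri\theta_1}X_{31}A_1^*&\re^{-\ri\theta_2}X_{23}^\rT A_2^*&X_{33}
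\end{pmatrix}.
\end{equation}
The canonical mergings of \cite[Theorem 4.1]{MR} correspond to $\nu=1$.
Replacing $A_j$ by $\re^{\ri\theta_j}A_j$ does not affect the diagonal blocks.
We therefore absorb the phases into $A_1,A_2$ and take $\theta_1=\theta_2=0$
from now on.

\begin{example}\label{e:MO}
For $\cK_j=\cH_j=\bC$ and $A_1=A_2=\nu=1$ we get
\[
\phi(X)=\begin{pmatrix}
x_{11}+x_{22}&0&x_{13}\\
0&x_{11}+x_{22}&x_{32}\\
x_{31}&x_{23}&x_{33}
\end{pmatrix},
\]
which is the map of \cite{MO} up to a diagonal congruence.
\end{example}

\subsection{Positivity and kernel vectors}
For $u\in\cK_1$ and $v\in\cK_2$ we always write
\[
\eta_{u,v}=\eps+u+\ov v,\qquad a=A_1u,\qquad b=A_2v .
\]
By \eqref{block},
\[
\phi(\eta_{u,v}^{}\eta_{u,v}^*)=
\begin{pmatrix}
aa^*+\nu\|b\|^2P_1&0&a\\
0&bb^*+\nu^{-1}\|a\|^2P_2&b\\
a^*&b^*&1
\end{pmatrix}.
\]
Hence, for every $y\in\cH$,
\begin{equation}\label{sos}
\la y,\phi(\eta_{u,v}^{}\eta_{u,v}^*)y\ra
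=|\la e+a+b,y\ra|^2+\nu^{-1}\|\nu P_1y\otimes b-a\otimes P_2y\|^2 .
\end{equation}
Indeed, the terms $\pm2\operatorname{Re}(\la y,a\ra\la b,y\ra)$ in the two
squares cancel, and the remaining terms are those given by the matrix. Scalar
multiples of the vectors $\eta_{u,v}$ are dense in $\cK$, so \eqref{sos} shows
that $\phi$ is positive.

Both squares in \eqref{sos} vanish, and so
$\phi(\eta_{u,v}^{}\eta_{u,v}^*)y=0$, for the vectors
\begin{align}
y&=a+\nu b-\la a+b,a+\nu b\ra e,&&u,v\text{ arbitrary},\label{y1}\\
y&=x-\la a+b,x\ra e,&&v=0,\ x\in\cH_1\quad\text{or}\quad u=0,\ x\in\cH_2.
\label{y2}
\end{align}
Finally, it is clear from \eqref{block} that every $\phi(X)$ vanishes on
$\cN=\ker A_1^*\oplus\ker A_2^*$. Note that
\begin{equation}\label{dec}
\cH=\ran A_1\oplus\ran A_2\oplus\cN\oplus\bC e .
\end{equation}

\section{Exposedness of the merged map}

\begin{thm}[{Marciniak and Rutkowski \cite[Theorem 4.2]{MR}}]\label{main}
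For all nonzero $A_1,A_2$, all $\theta_1,\theta_2\in\bR$ and all $\nu>0$,
formula \eqref{block} defines an exposed positive map $\phi$.
\end{thm}

We derive the theorem from the following statement, in which $\psi$ need not be
positive.

\begin{prop}\label{p:rigid}
Let $\phi$ be given by \eqref{block}. If a Hermiticity preserving map
$\psi:B(\cK)\to B(\cH)$ satisfies \eqref{ker}, then $\psi=\lambda\phi$ for some
$\lambda\in\bR$.
\end{prop}

\begin{proof}
The operators $\eta\eta^*$ span $B(\cK)$, so by \eqref{ker} every $\psi(X)$
vanishes on $\cN$. Below, $s$ is a real parameter.

\smallskip
\emph{Step 1: all blocks other than $X_{11}$ and $X_{22}$.}
Condition \eqref{ker} for the vector \eqref{y1} says that
\begin{equation}\label{polar}
\psi\big((\eps+u'+\ov v)(\eps+u+\ov{v'})^*\big)\big(x-\la a+b,x\ra e\big)=0,
\qquad x=A_1u'+\nu A_2v',
\end{equation}
whenever $(u',v')=(u,v)$. The left hand side is a complex polynomial in
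$(u',v')$ and $(\ov u,\ov v)$. By Lemma \ref{l:pol}, \eqref{polar} holds for
all $u,u'\in\cK_1$ and $v,v'\in\cK_2$. Replace $(u',v')$ by $(su',sv')$, divide
by $s$, and let $s\to0$. With the notation
\[
G(u,v)=\psi\big((\eps+\ov v)(\eps+u)^*\big),\qquad g(u,v)=G(u,v)e,
\]
the result is
\begin{equation}\label{factor}
G(u,v)x=\la A_1u+A_2v,x\ra\,g(u,v)
\end{equation}
for all $x\in\ran A_1\oplus\ran A_2$. Both sides vanish for $x\in\cN$, so
\eqref{factor} holds for all $x\in\cH_1\oplus\cH_2$.

Now we count degrees. Both $G$ and $g$ are polynomials in $(\ov u,\ov v)$, and
$G$ has degree at most one in $\ov u$ and at most one in $\ov v$. Choose
$x\in\cH_1$ with $A_1^*x\neq0$. The scalar factor in \eqref{factor} is then a
nonzero linear form in $\ov u$, so $g$ does not depend on $u$. Choosing
$x\in\cH_2$ with $A_2^*x\neq0$, we see that $g$ does not depend on $v$ either.
Thus $g$ is a constant vector, and
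\[
G(u,v)=g\,(e+a+b)^* .
\]
In particular $ge^*=\psi(\eps\eps^*)$ is selfadjoint, so $g=\lambda e$ with
$\lambda\in\bR$.

On the other hand, \eqref{block} gives
$\phi\big((\eps+\ov v)(\eps+u)^*\big)=e(e+a+b)^*$. Therefore the map
$\delta=\psi-\lambda\phi$ vanishes on all operators $(\eps+\ov v)(\eps+u)^*$.
These span the blocks in positions $(2,1)$, $(2,3)$, $(3,1)$, $(3,3)$. Being
Hermiticity preserving, $\delta$ also vanishes on the blocks in positions
$(1,2)$, $(3,2)$, $(1,3)$. Hence
\begin{equation}\label{diag}
\delta(X)=\delta(X_{11})+\delta(X_{22}),\qquad X\in B(\cK).
\end{equation}

\smallskip
\emph{Step 2: the blocks $X_{11}$ and $X_{22}$.}
Put $S(u)=\delta(uu^*)$ and $T(v)=\delta(\ov v\,\ov v^{\,*})$, so that
$\delta(\eta_{u,v}^{}\eta_{u,v}^*)=S(u)+T(v)$. Condition \eqref{ker} holds with
$\delta$ in place of $\psi$. Apply it to the vector \eqref{y1} at the point
$(u,sv)$, and to the vector \eqref{y2} at the point $(su,0)$:
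\begin{gather*}
\big(S(u)+s^2T(v)\big)\big(a+s\nu b-(\|a\|^2+s^2\nu\|b\|^2)e\big)=0,\\
s^2S(u)\big(x-s\la a,x\ra e\big)=0,\qquad x\in\cH_1 .
\end{gather*}
The coefficient of $s$ in the first identity is $\nu S(u)A_2v$, so $S(u)$
vanishes on $\ran A_2$. The coefficients of $s^2$ and $s^3$ in the second show
that $S(u)$ vanishes on $\cH_1$, and also on $e$ if $A_1u\neq0$. Moreover
$S(u)$ vanishes on $\cN$. By \eqref{dec}, $S(u)=0$ on the dense set where
$A_1u\neq0$, hence for all $u$.

In the same way, the points $(su,v)$ and $(0,sv)$ show that $T(v)$ vanishes on
$\ran A_1$, on $\cH_2$, and on $e$ if $A_2v\neq0$. It also vanishes on $\cN$,
so $T=0$. Thus $\delta$ is zero on $B(\cK_1)$ and on $B(\cK_2)$, and
$\delta=0$ by \eqref{diag}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map $\phi$ is positive by \eqref{sos}. If $\psi\in\bP$ satisfies
\eqref{ker}, then $\psi=\lambda\phi$ by Proposition \ref{p:rigid}, and
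$\lambda=\la e,\psi(\eps\eps^*)e\ra\geq0$. By Lemma \ref{l:exp}, $\phi$ is
exposed.
\end{proof}

\section{Final remarks}

For a positive map $\phi$, define $\hat\phi:B(\cK)\otimes\cH\to\cH$ by
$\hat\phi(X\otimes y)=\phi(X)y$, and let
\[
N_\phi=\operatorname{span}\{\eta\eta^*\otimes y:\ \phi(\eta\eta^*)y=0\}
\subset\ker\hat\phi .
\]
Woronowicz's criterion \cite[Theorem 4.1]{Kye} (see also \cite{ChS}) states
that a unital positive map whose range has trivial commutant is exposed if
$N_\phi=\ker\hat\phi$. Whether this equality holds is not changed by passing to
$V\phi(\cdot)V^*$ with $V$ invertible.

The equality fails for the map of Example \ref{e:MO}. Consider the linear
functional
\[
f(X\otimes y)=x_{32}y_1-x_{13}y_2 .
\]
We have $f(\eta_{u,v}^{}\eta_{u,v}^*\otimes y)=vy_1-uy_2$, which is the
expression in the second square of \eqref{sos}. Also
$f(\eta\eta^*\otimes y)=0$ if the third coordinate of $\eta$ is zero. So $f$
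vanishes on $N_\phi$. But for the matrix unit $E_{32}$ and the first basis
vector $e_1$, the tensor $E_{32}\otimes e_1$ lies in $\ker\hat\phi$ and
$f(E_{32}\otimes e_1)=1$.

The same functional shows that preservation of Hermiticity cannot be dropped
from Proposition \ref{p:rigid}. The linear map defined by
$\psi(X)y=f(X\otimes y)e$ satisfies \eqref{ker} and is not a multiple of
$\phi$.

\end{document}
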